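\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\ST}[1]{\mathsf{T}_{#1}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Muk}{\widetilde{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title{Roots of spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
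We study the analogue for spherical twists of the existence of roots of
Dehn twists. On Calabi-Yau manifolds of even dimension, the integers
which occur as degrees of roots of spherical twists, up to shift, are
exactly the odd ones. Non trivial roots exist in every dimension $d$
such that $d+1$ is not a power of $2$. For every odd $n$ with
$\varphi(n)\le20$ we construct a K3 surface on which the twist along
the structure sheaf has a root of degree $n$ up to shift; the largest
such $n$ is $33$. The proofs use exceptional sequences on products of
quadrics and the monodromy of the space of stability conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth complex projective variety of dimension $d\ge2$
with trivial canonical bundle. An object $E$ of the bounded derived
category $\Db(X)$ is {\em spherical} if
$\Hom^\bullet(E,E)\iso\C\oplus\C[-d]$. Seidel and Thomas \cite{ST}
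attached to it an autoequivalence $\ST{E}$, the {\em spherical twist},
which fits into distinguished triangles
\begin{equation}\label{twist}
\Hom^\bullet(E,F)\otimes E\to F\to\ST{E}(F)\to
\Hom^\bullet(E,F)\otimes E[1].
\end{equation}
Spherical twists are the mirrors of Dehn twists, and the group
$\Aut(\Db(X))$, taken modulo shifts, plays the role of a mapping class
group.

Margalit and Schleimer \cite{MS} discovered that Dehn twists have
roots: the twist about a non separating curve on a closed surface of
genus $g+1\ge2$ is a $(2g+1)$-th power. McCullough and Rajeevsarathy
\cite{MR} and Monden \cite{Mo} then proved that the degree of a root of
such a twist is odd and at most $2g+1$. We consider the corresponding
problem for derived categories: for which $n$ does the equation
\begin{equation}\label{root}
\Phi^n\iso\ST{E}[m]
\end{equation}
have a solution with $\Phi\in\Aut(\Db(X))$ and $m\in\Z$? A solution
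will be called a {\em root of degree $n$} of $\ST{E}$. One can always
normalize it so that $m=d-1$, whereas $m=0$ forces $n$ to divide $d-1$
(Corollary \ref{normal}).

We do not know of a previous treatment of this problem, but some
solutions are implicit in the literature. For K3 surfaces of Picard
number one the group $\Aut(\Db(X))$ was determined in \cite{BB} (see
also \cite{Kaw,FL}), and from this description one can read off a cube
root on surfaces of degree six. More generally, known formulas for
products of twists and for rotation functors (\cite{C,KP}) give a root
of odd degree $n$ on a complete intersection of type $(2,n)$ in
$\Ps^{n+1}$.

We first show that roots of even degree do not exist if $d$ is even,
nor if $d$ is odd and $\chi(E,F)$ is odd for some $F$ (Proposition
\ref{even}). Conversely, for every odd $n$ and every $d\ge2$ with
$n\mid d+1$, there is a Calabi-Yau manifold of dimension $d$ carrying a
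root of degree $n$ (Theorem \ref{allodd}). So in even dimensions the
degrees which occur are exactly the odd integers.

In dimension two the construction just mentioned only gives cube roots.
Our main result (Theorem \ref{mthm}) is that there are many more, even
for the twist along the structure sheaf. For each
\begin{equation}\label{list}
n\in\{3,5,7,9,11,13,15,17,19,21,25,27,33\},
\end{equation}
that is, for each odd $n>1$ with $\varphi(n)\le20$, there are a
projective K3 surface $S$ and an autoequivalence $\Phi$ of $\Db(S)$
such that
\begin{equation}\label{emt}
\Phi^n\iso\ST{\so_S}[1].
\end{equation}

Three points are not settled here. We prove that the list \eqref{list}
is complete only under hypotheses on the space of stability conditions
which are conjectural in general (Proposition \ref{sharp}). We do not
exclude roots of even degree when $d$ is odd and $\chi(E,-)$ takes only
even values. Finally, we have no example when $d+1$ is a power of $2$,
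in particular none on a threefold.

The obstructions of section \ref{centr} come from the fact that a root
of $\ST{E}$ fixes $E$ up to shift. In section \ref{exc} we apply
Canonaco's relation \cite{C}, which computes the product of the twists
coming from a full exceptional sequence, to a suitable sequence on a
product of quadrics. The proof of \eqref{emt} uses instead Bridgeland's
covering of a period domain by the space of stability conditions. It is
known that isometries of the Mukai lattice with a fixed point in this
domain lift to autoequivalences of finite order up to shift
(\cite{H2,FL}). We use an isometry whose fixed point lies on exactly
one of the hyperplanes removed from the domain. The $n$-th power of a
suitable lift is then the monodromy around that hyperplane. The
isometry is built from a non symplectic automorphism of a second K3
surface, whose period becomes the central charge, as in mirror symmetry
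for K3 surfaces \cite{D}.

\subsection*{Notation}
Varieties are smooth, projective and connected over $\C$. A {\em
Calabi-Yau manifold} is a variety $X$ with $\omega_X\iso\so_X$ and
$H^i(X,\so_X)=0$ for $0<i<\dim X$. Autoequivalences are exact and
$\C$-linear, and $\Phi^H$ denotes the action of $\Phi$ on cohomology.
We write $v(F)$ for the Mukai vector of $F$ and $\varphi$ for Euler's
function. We use freely the isomorphisms
\begin{equation}\label{basic}
\ST{E}(E)\iso E[1-d],\qquad
\Phi\circ\ST{E}\circ\Phi^{-1}\iso\ST{\Phi(E)},\qquad
\ST{E[1]}\iso\ST{E}
\end{equation}
(see \cite[Chapter 8]{H}). The notation and the results that we need
about K3 surfaces are collected in the appendix.

\section{Autoequivalences commuting with a twist}\label{centr}

In this section $X$ is a variety of dimension $d\ge2$ with
$\omega_X\iso\so_X$, and $E\in\Db(X)$ is spherical. The first lemma is
well known to experts.

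\begin{lemm}\label{commute}
If $\Phi\in\Aut(\Db(X))$ commutes with $\ST{E}^j$ for some $j\ge1$,
then $\Phi(E)\iso E[a]$ for some $a\in\Z$, and $\Phi$ commutes with
$\ST{E}$.
\end{lemm}

\begin{proof}
Let $\mathcal{T}$ be the triangulated subcategory generated by $E$.
Since $\Hom(E,E)=\C$ and $\Hom(E,E[i])=0$ for $i<0$ and for $i=1$, the
finite direct sums of copies of $E$ form the heart of a bounded
t-structure on $\mathcal{T}$ (\cite[1.3.13, 1.3.14]{BBD}). In
particular $\mathcal{T}$ is closed under direct summands (\cite{LC}).

The object $F:=\Phi(E)$ is spherical and satisfies
$\ST{E}^j(F)\iso F[j(1-d)]$. By \eqref{twist} the composition
$F\to\ST{E}(F)\to\cdots\to\ST{E}^j(F)$ has its cone in $\mathcal{T}$.
This composition is zero, because $j(1-d)<0$. Hence $F[1]$ is a direct
summand of the cone, and $F\in\mathcal{T}$.

Let $p\le q$ be the lowest and the highest degree in which $F$ has
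cohomology for the above t-structure. A non zero morphism
$H^q(F)\to H^p(F)$ gives a morphism
\[F\to H^q(F)[-q]\to H^p(F)[-q]\to F[p-q]\]
which is non zero on $H^q$. As $F$ has no negative self-extensions,
$p=q$, and as $F$ is indecomposable, $F\iso E[-p]$. The last assertion
follows from \eqref{basic}.
\end{proof}

\begin{coro}\label{normal}
If $\Phi^n\iso\ST{E}[m]$, then $m\equiv d-1\pmod n$. If
$\Phi^n\iso\ST{E}^j[m]$ with $j\ge1$ prime to $n$, then there is an
autoequivalence $\Psi$ such that $\Psi(E)\iso E$ and
$\Psi^n\iso\ST{E}[d-1]$.
\end{coro}

\begin{proof}
In both cases $\Phi$ commutes with a positive power of $\ST{E}$, so
Lemma \ref{commute} applies. In the first case write
$\Phi(E)\iso E[a]$. Evaluating the relation on $E$ gives $na=m+1-d$,
and $\Psi:=\Phi[-a]$ has the two stated properties. In the second case
choose integers $b,c$ with $bj+cn=1$. Then
$(\Phi^b\circ\ST{E}^c)^n\iso\ST{E}[bm]$, and we are in the first case.
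\end{proof}

In particular, on a K3 surface the shift in \eqref{root} cannot be
omitted when $n>1$.

\begin{prop}\label{even}
Assume that $d$ is even, or that $d$ is odd and $\chi(E,F)$ is odd for
some $F\in\Db(X)$. Then every root of $\ST{E}$ has odd degree.
\end{prop}

\begin{proof}
A root of even degree has a power which is a root of degree $2$. By
Corollary \ref{normal} we would get $\Psi$ with $\Psi(E)\iso E$ and
$\Psi^2\iso\ST{E}[d-1]$.

Suppose that $d$ is even. On $V:=H^{\mathrm{even}}(X,\Q)$ consider the
Mukai pairing $\langle x,y\rangle=\int_Xx^\vee y$, where
$x^\vee=(-1)^px$ for $x\in H^{2p}(X,\Q)$. It is symmetric, and by
Poincar\'e duality its determinant in a basis of integral classes is
$\pm1$. The map $\Psi^H$ is an isometry of $V$
(\cite[Section 5.2]{H}) and fixes $e:=v(E)$. As
$\langle e,e\rangle=\chi(E,E)=2$, the determinant of $e^\perp$ is
$\pm2$ modulo squares. On the other hand $\ST{E}^H$ is the identity on
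$e^\perp$, so that $J:=\Psi^H|_{e^\perp}$ is an isometry with $J^2=-1$.
For a non isotropic $x\in e^\perp$, the vectors $x$ and $Jx$ are
orthogonal, have the same square and span a $J$-invariant plane. By
induction $e^\perp$ is an orthogonal sum of such planes, and its
determinant is a square. This is a contradiction.

Suppose that $d$ is odd. By Serre duality $\chi$ is an alternating form
on $K_0(X)$. Set $e:=[E]$, $x:=[F]$, $c:=\chi(e,x)$ and $u:=\Psi x-x$.
Since $\Psi e=e$ and $\Psi^2x=x-ce$, we have $\chi(e,u)=0$ and
$\Psi u=-u-ce$. Therefore
\[\chi(x,u)=\chi(\Psi x,\Psi u)=\chi(x+u,-u-ce)=-\chi(x,u)+c^2,\]
and $c$ is even, contrary to the assumption.
\end{proof}

\section{Roots from exceptional sequences}\label{exc}

Let $Y$ be a variety and $L$ a line bundle on $Y$. We write $F(j)$ for
$F\otimes L^j$, and use the same notation for sequences of objects.

\begin{defi}
The pair $(Y,L)$ is {\em of type $n$} if $\omega_Y\iso L^{-n}$ and
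$\Db(Y)$ has a full exceptional sequence of the form
\begin{equation}\label{lef}
(E,\mathbf{A},\mathbf{A}(1),\dots,\mathbf{A}(n-1)),
\end{equation}
where $E$ is one object and $\mathbf{A}=(A_1,\dots,A_p)$.
\end{defi}

In the language of \cite{KS}, this is a rectangular Lefschetz
collection whose residual category is generated by one exceptional
object. For odd $n\ge3$ the smooth quadric $Q^n$ with its hyperplane
bundle is of type $n$: by \cite{Kap} one can take $\mathbf{A}=(\so)$
and for $E$ a twist of the spinor bundle.

\begin{lemm}\label{product}
If $(Y_1,L_1)$ and $(Y_2,L_2)$ are of type $n$, then so is
$(Y_1\times Y_2,L_1\boxtimes L_2)$.
\end{lemm}

\begin{proof}
Let $(E_1,\mathbf{A})$ and $(E_2,\mathbf{B})$, with
$\mathbf{B}=(B_1,\dots,B_q)$, be the data \eqref{lef} for the two
factors, and let $(F_1,\dots,F_s)$ be any full exceptional sequence on
$Y_1$. We take $E:=E_1\boxtimes E_2$ and
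\[\mathbf{C}:=(A_1\boxtimes E_2,\dots,A_p\boxtimes E_2,\,
F_1\boxtimes B_1,\dots,F_s\boxtimes B_1,\,\dots,\,
F_1\boxtimes B_q,\dots,F_s\boxtimes B_q).\]
Below, $A,A'$ denote terms of $\mathbf{A}$ and $B,B'$ terms of
$\mathbf{B}$. For $0\le j<n$ we have
$\Hom^\bullet(A(j),E_1)=0$ and $\Hom^\bullet(B(j),E_2)=0$. By the
K\"unneth formula $\mathbf{C}$ is an exceptional sequence, and there
are no morphisms of any degree from $\mathbf{C}(j)$ to $E$. For $0<j<n$
we have moreover
\begin{gather*}
\Hom^\bullet(A(j),A')=0,\qquad\Hom^\bullet(B(j),B')=0,\\
\Hom^\bullet(E_2(j),B)\iso\Hom^\bullet(B(n-j),E_2[\dim Y_2])^\vee=0,
\end{gather*}
so there are no morphisms of any degree from $\mathbf{C}(j)$ to
$\mathbf{C}$. Thus $(E,\mathbf{C},\dots,\mathbf{C}(n-1))$ is
exceptional. Let $\mathcal{T}$ be the admissible subcategory which it
generates.

Fix $0\le j<n$. Twist the sequence \eqref{lef} of $Y_2$ by $L_2^j$, and
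move its last $j$ blocks to the front, tensoring them with
$\omega_{Y_2}$. This preserves fullness (\cite{Bo}), hence $\Db(Y_2)$
is generated by $E_2(j)$ together with
$\mathbf{B},\dots,\mathbf{B}(n-1)$. Now $\mathcal{T}$ contains
$F\boxtimes B(i)$ for all $F\in\Db(Y_1)$ and $0\le i<n$. It also
contains $A(j)\boxtimes E_2(j)$ and $E_1\boxtimes E_2$. Therefore it
contains $A(j)\boxtimes G$ and $E_1\boxtimes G$ for all
$G\in\Db(Y_2)$. It follows that $\mathcal{T}$ contains all exterior
products, so that $\mathcal{T}=\Db(Y_1\times Y_2)$.
\end{proof}

\begin{theo}\label{allodd}
Let $n\ge3$ be odd and let $d\ge2$ be such that $n\mid d+1$. Then there
are a Calabi-Yau manifold $X$ of dimension $d$ and a spherical vector
bundle on $X$ whose twist has a root of degree $n$.
\end{theo}

\begin{proof}
Write $d+1=kn$ and set $Y:=(Q^n)^k$, $L:=\so(1,\dots,1)$. By Lemma
\ref{product} there is a full exceptional sequence \eqref{lef} on $Y$
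in which $E$ is a vector bundle. Let $f\colon X\to Y$ be the inclusion
of a smooth member of $|L^n|$. Adjunction and the exact sequence
$0\to\omega_Y\to\so_Y\to\so_X\to0$ show that $X$ is a Calabi-Yau
manifold. The functor $f^*$ takes exceptional objects to spherical ones
(\cite{ST}).

We use the following result of Canonaco \cite[(1.1)]{C}: if
$f\colon X\to Y$ is the inclusion of a smooth anticanonical divisor and
$(G_0,\dots,G_r)$ is a full exceptional sequence on $Y$, then
\[\ST{f^*G_0}\circ\cdots\circ\ST{f^*G_r}\iso(\so_X(-X)\otimes-)[2].\]
Set $\mathsf{R}:=\ST{f^*A_1}\circ\cdots\circ\ST{f^*A_p}\circ
(f^*L\otimes-)$. By \eqref{basic}, $\mathsf{R}^n$ is the product of the
twists along the restrictions of the terms of
$\mathbf{A},\dots,\mathbf{A}(n-1)$, composed on the right with
$\so_X(X)\otimes-$. Hence $\ST{f^*E}\circ\mathsf{R}^n\iso[2]$, that is,
$(\mathsf{R}^{-1})^n\iso\ST{f^*E}[-2]$.
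\end{proof}

The case $k=1$ is the known relation mentioned in the introduction.

\section{Main Theorem}\label{main}

Let $S$ be a projective K3 surface; we use the notation of the
appendix. To avoid confusion with roots of functors, the elements
$\delta\in N(S)$ with $\delta^2=-2$ are called {\em $(-2)$-classes}.

For a $(-2)$-class $\delta$ let $\Per_\delta$ be the set of those
$\Omega\in\Per^+$ which are orthogonal to $\pm\delta$ and to no other
$(-2)$-class. A {\em meridian} of $\delta$ is the boundary of a small
holomorphic disc in $\Per^+$ which is centred at a point of
$\Per_\delta$ and transversal to $\delta^\perp$. The lattice
$\delta^\perp\cap N(S)$ has two positive directions, so
$\Per\cap\delta^\perp$ has two connected components, exchanged by
conjugation, and $\Per^+\cap\delta^\perp$ is one of them. Since
$\Per_\delta$ is obtained from it by removing a locally finite union of
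complex hyperplanes, it is connected too. Thus all meridians of
$\delta$ are freely homotopic in $\Per_0^+$, and their monodromies form
a conjugacy class in $\Aut_0^\dagger$.

The next lemma is implicit in \cite[Sections 12 and 13]{Br}.

\begin{lemm}\label{meridian}
The monodromy of a meridian of $\delta:=v(\so_S)=(1,0,1)$ is conjugate
to $\ST{\so_S}^{\pm2}[2l]$ for some sign and some $l\in\Z$.
\end{lemm}

\begin{proof}
Choose a real ample class $\omega_0$ with $\omega_0^2=2$ which is
orthogonal to no non zero element of $\NS(S)$. For $u\in\C$ with
$|u|\le1/2$ set $\Omega(u):=\exp((i+u)\omega_0)$. Then
\[(\Omega(u),\delta)=-u(2i+u),\qquad
\operatorname{Im}(\Omega(0),(r,D,s))=D\cdot\omega_0.\]
The only $(-2)$-classes with $D=0$ are $\pm\delta$. So
$\Omega(0)\in\Per_\delta$, and for small $\epsilon>0$ the loop
$\Omega_t:=\Omega(i\epsilon e^{2\pi it})$, $0\le t\le1$, is a meridian
of $\delta$.

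For a $(-2)$-class $\delta'=(r,D,s)$ with $r>0$ one has
\[(\exp(\beta+i\omega),\delta')=
\frac{r^2\omega^2-(D-r\beta)^2-2}{2r}+i(D-r\beta)\cdot\omega.\]
If this number lies in $\R_{\le0}$, the Hodge index theorem bounds $r$
and $D-r\beta$, uniformly for $(\beta,\omega)$ in a compact set with
$\omega$ ample. Hence only finitely many such $\delta'$ satisfy
$(\Omega(u),\delta')\in\R_{\le0}$ for some $u$. Those different from
$\delta$ have non real pairing with $\Omega(0)$, so they can be ignored
when $\epsilon$ is small. It follows that $\Omega_t\in\mathcal{L}$ for
$t\ne1/2$. At $t=1/2$ the loop crosses transversally the real
hypersurface on which the pairing with $\delta$ is real and negative.

Let $\sigma_t$ be the lift of the loop with $\sigma_0\in V$. Then
$\sigma_t\in V$ for $t<1/2$, and $\sigma_{1/2}\in\partial U$. The same
holds for the nearby points of the hypersurface, so after a small
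perturbation of the loop, among vectors $\exp(\beta+i\omega)$, we may
assume that $\sigma_{1/2}$ is a general point of $\partial U$. At this
point the stable factors of the sheaves $\so_x$ have real negative
central charge. As $\omega$ is ample, case (C) of Theorem \ref{chamber}
is excluded. In case (A) the bundle $A$ has Mukai vector $\delta$,
hence $A\iso\so_S$.

Thus, for $t$ slightly larger than $1/2$, the stability condition
$\ST{\so_S}^{\mp2}(\sigma_t)$ is in $U$. It lies over
$\Omega_t\in\mathcal{L}$, so it is in $V[2l]$ for some $l$. By
uniqueness of lifts it stays there up to $t=1$. We conclude that
$\sigma_1=\ST{\so_S}^{\pm2}(\sigma_0)[2l]$.
\end{proof}

\begin{prop}\label{lift}
Let $n$ be odd, $\zeta:=e^{2\pi i/n}$ and $\delta:=v(\so_S)$. Assume
that there are a Hodge isometry $g$ of $\Muk(S,\Z)$ and a vector
$\Omega\in\Per_\delta$ such that
\[g^n=1,\qquad g(\delta)=\delta,\qquad g(\Omega)=\zeta^{-1}\Omega.\]
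Then there is $\Phi\in\Aut(\Db(S))$ with $\Phi^n\iso\ST{\so_S}[1]$.
\end{prop}

\begin{proof}
For small $\epsilon>0$ define $c\colon\R\to\Per_0^+$ by
$c(t):=\Omega+\epsilon e^{2\pi it}\delta$. Its restriction to $[0,1]$
is a meridian of $\delta$, and
\begin{equation}\label{step}
\zeta\,g(c(t))=c(t+1/n).
\end{equation}
Choose a lift $\tilde{c}\colon\R\to\Stab^\dagger$ of $c$, and let
$\mu\in\Aut_0^\dagger$ be the monodromy, so that
$\tilde{c}(1)=\mu(\tilde{c}(0))$.

Having odd order, $g$ preserves the orientation of the positive
directions. By Theorem \ref{cover} there is $\Psi\in\Aut^\dagger$ with
$\Psi^H=g$. Let $\rho_n$ be the rotation described in the appendix. By
\eqref{step}, the paths
\[t\mapsto\rho_n\Psi(\tilde{c}(t))\qquad\text{and}\qquad
t\mapsto\tilde{c}(t+1/n)\]
lift the same path in $\Per_0^+$. Since $\Aut_0^\dagger$ is transitive
on the fibres, we can compose $\Psi$ with one of its elements so that
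the two paths agree at $t=0$. They then agree for all $t$. As $\rho_n$
commutes with $\Psi$, iterating $n$ times yields
\[\Psi^n(\tilde{c}(0))[\pm2]=\tilde{c}(1)=\mu(\tilde{c}(0)).\]
Both $\Psi^n[\pm2]$ and $\mu$ belong to $\Aut_0^\dagger$, which acts
freely, so they are isomorphic. By Lemma \ref{meridian}, a conjugate
$\Psi'$ of $\Psi$ or of $\Psi^{-1}$ satisfies
$(\Psi')^n\iso\ST{\so_S}^2[m]$ for some $m$. Since $n$ is odd, Corollary
\ref{normal} applies with $j=2$.
\end{proof}

It remains to find $S$, $g$ and $\Omega$. We need the following result
of Kond\=o \cite{Ko} and Machida and Oguiso \cite{MO}: if
$\varphi(n)\le20$ and $n\ne60$, there is a projective K3 surface with
an automorphism of order $n$ which multiplies the holomorphic $2$-form
by a primitive $n$-th root of unity.

\begin{prop}\label{lattice}
If $n\ge5$ is odd and $\varphi(n)\le20$, then there is a projective K3
surface $S$ satisfying the hypotheses of Proposition \ref{lift}.
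\end{prop}

\begin{proof}
Let $Y$ be a K3 surface with an automorphism $\tau$ of order $n$ as
above, and let $\Omega$ span $H^{2,0}(Y)$. Let $I\subset H^2(Y,\Z)$ be
the lattice of $\tau$-invariant classes and $K:=I^\perp$. Then $I$
contains an ample class $h$, and $\Omega\in K\otimes\C$. So $I$ has one
positive direction and $K$ has two. The rank of $K$ is at least
$\varphi(n)\ge4$, and it is even because $\tau^*$ has no real
eigenvalue on $K$. Hence the rank of $I$ is even as well, and $I$
contains a vector $w_0$ with $w_0^2<0$.

The lattice $K\oplus\Z w_0$ is indefinite of rank at least $5$. By
Meyer's theorem it is isotropic, so its isotropic vectors span it over
$\Q$. We can therefore choose $y\in K$ and a non zero multiple $w$ of
$w_0$ such that
\[y^2+w^2=0,\qquad w^2\le-4.\]

Let $\Lambda:=H^2(Y,\Z)\oplus\Z e\oplus\Z f$, where $e^2=f^2=0$,
$(e,f)=1$, and $e,f$ are orthogonal to $H^2(Y,\Z)$. This is an even
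unimodular lattice of signature $(4,20)$. Let $g$ be the isometry which
extends $\tau^*$ and fixes $e$ and $f$. We set
\[\delta:=e-f,\qquad M:=\Z\delta+\Z(w+e),\qquad N:=K\oplus M.\]
The quadratic form of $M$ is
\[(s\delta+t(w+e))^2=-2(s+t/2)^2+(w^2+1/2)\,t^2.\]
Thus $M$ is negative definite, and $\pm\delta$ are its only vectors of
square $-2$. The sublattice $N\subset\Lambda$ is primitive. Indeed, if
$k+s\delta+t(w+e)\in\Lambda$ with $k\in K\otimes\Q$ and $s,t\in\Q$,
then the coefficients of $e$ and $f$ show that $s,t\in\Z$, whence
$k\in K$.

The vector $u:=y+w+e\in N$ satisfies $u^2=0$ and $(u,\delta)=-1$. So
$u$ and $\delta$ span a unimodular hyperbolic plane, and its orthogonal
complement $\Lambda'$ in $\Lambda$ is isomorphic to the K3 lattice. The
lattice $N^\perp\subset\Lambda'$ has two positive directions. Choose
$\eta\in N^\perp\otimes\C$ very general subject to $\eta^2=0$ and
$(\eta,\bar\eta)>0$; then $\eta^\perp\cap\Lambda=N$. By the
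surjectivity of the period map there is a K3 surface $S$ with
$H^2(S,\Z)=\Lambda'$ and $H^{2,0}(S)=\C\eta$. It is projective, because
$\NS(S)=N\cap\Lambda'$ has a positive direction. Sending $u$ to
$(0,0,1)$ and $\delta-u$ to $(1,0,0)$ identifies $\Lambda$ with
$\Muk(S,\Z)$, $N$ with $N(S)$ and $\delta$ with $v(\so_S)$.

The isometry $g$ is the identity on the orthogonal complement of $K$ in
$\Lambda$. Hence it fixes $\delta$ and $\eta$, and it is a Hodge
isometry of order $n$. The vector $\Omega$ lies in $\Per$. Replacing it
with $\bar\Omega$ if necessary, we may assume $\Omega\in\Per^+$, and
replacing $g$ with a power we may assume $g(\Omega)=\zeta^{-1}\Omega$.
Finally,
\[N\cap\Omega^\perp=(K\cap\NS(Y))\oplus M.\]
The first summand is orthogonal to the ample class $h$. It is therefore
negative definite, and by Riemann-Roch on $Y$ it has no vector of
square $-2$. Both summands being even and negative definite, the only
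$(-2)$-classes orthogonal to $\Omega$ are $\pm\delta$. That is,
$\Omega\in\Per_\delta$.
\end{proof}

\begin{theo}\label{mthm}
For every odd $n$ with $\varphi(n)\le20$ there are a projective K3
surface $S$ and an autoequivalence $\Phi$ of $\Db(S)$ such that
$\Phi^n\iso\ST{\so_S}[1]$.
\end{theo}

\begin{proof}
For $n\ge5$ combine Propositions \ref{lift} and \ref{lattice}. For
$n=3$ take the cube of the autoequivalence obtained for $n=9$. The case
$n=1$ is trivial.
\end{proof}

\section{The possible degrees on K3 surfaces}\label{degrees}

By Proposition \ref{even}, every root of a spherical twist on a K3
surface has odd degree. The upper bound that we prove now is
conditional. Bridgeland conjectured in \cite{Br} that $\Stab^\dagger$
is simply connected and preserved by all autoequivalences, and this is
known for Picard number one (\cite{BB}). We assume in addition that the
square of the twist is the monodromy of a meridian.

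\begin{prop}\label{sharp}
Let $S$ be a projective K3 surface for which $\Stab^\dagger$ is simply
connected. Let $E\in\Db(S)$ be a spherical object such that $\ST{E}^2$
is the monodromy of a meridian. If $\ST{E}$ has a root of degree $n>1$
in $\Aut^\dagger$, then $n$ belongs to the list \eqref{list}.
\end{prop}

\begin{proof}
We know that $n$ is odd. By Corollary \ref{normal}, a shift $\Phi$ of
the root satisfies $\Phi^n\iso\ST{E}[1]$. Set $\Psi:=\Phi^2$ and
$g:=\Psi^H|_{N(S)}$. Then $\Psi^n\iso\ST{E}^2[2]$ and $g^n=1$.
Moreover $g$ fixes $v(E)$, by Lemma \ref{commute}.

Being of odd finite order, $g$ preserves a positive plane
$\Pi\subset N(S)\otimes\R$ and acts on it as a rotation. Write
$\Pi\otimes\C=\C\Omega_0\oplus\C\bar\Omega_0$ with $\Omega_0\in\Per^+$
isotropic, and $g(\Omega_0)=\xi\Omega_0$. For $\Omega\in\Per^+$ let
$\lambda(\Omega)\Omega_0+\lambda'(\Omega)\bar\Omega_0$ be its
orthogonal projection to $\Pi\otimes\C$. Since $\Pi^\perp$ is negative
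definite, the real and imaginary parts of the projection are linearly
independent, which means $|\lambda|\ne|\lambda'|$. By connectedness
$|\lambda|>|\lambda'|$ on $\Per^+$. In particular $\lambda$ has no zero
on $\Per^+$, and $\lambda\circ g=\xi\lambda$.

As $\Stab^\dagger$ is simply connected, $\lambda\circ\pi$ has a
continuous argument $\theta\colon\Stab^\dagger\to\R$. The function
$\theta\circ\Psi-\theta$ is a constant $\alpha$ with
$e^{i\alpha}=\xi$. The corresponding constant for $[2]$ is $\pm2\pi$.
The one for $\ST{E}^2$ is $0$, because a meridian bounds a disc in
$\Per^+$. Hence $n\alpha=\pm2\pi$, and $\xi$ is a primitive $n$-th root
of unity. Thus $g$ has both $\xi$ and $1$ as eigenvalues, on a lattice
of rank at most $22$. It follows that $\varphi(n)\le21$, and
$\varphi(n)$ is even.
\end{proof}

\appendix

\section{Stability conditions on K3 surfaces}

Let $S$ be a projective K3 surface. The Mukai lattice
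$\Muk(S,\Z)=H^0\oplus H^2\oplus H^4$ carries the pairing
\[((r,D,s),(r',D',s'))=D\cdot D'-rs'-r's,\]
which is the negative of the one used in the proof of Proposition
\ref{even}. It has signature $(4,20)$, and a Hodge structure of weight
two whose $(2,0)$-part is $H^{2,0}(S)$. Its algebraic part
$N(S)=H^0\oplus\NS(S)\oplus H^4$ has two positive directions.

Let $\Per\subset N(S)\otimes\C$ be the set of vectors whose real and
imaginary parts span a positive plane. It has two connected components,
exchanged by conjugation. We denote by $\Per^+$ the one containing the
vectors $\exp(\beta+i\omega)$ with $\beta,\omega\in\NS(S)\otimes\R$ and
$\omega$ ample. The hyperplanes $\delta^\perp$, for $\delta$ a
$(-2)$-class, are locally finite in $\Per^+$, and $\Per_0^+$ is the
complement of their union.

Let $\Stab^\dagger$ be the connected component of the space of
stability conditions on $\Db(S)$ constructed in \cite{Br}. The central
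charge of $\sigma\in\Stab^\dagger$ is $(\pi(\sigma),v(-))$ for a unique
$\pi(\sigma)\in N(S)\otimes\C$. Let $\Aut^\dagger$ be the group of
autoequivalences preserving $\Stab^\dagger$, and $\Aut_0^\dagger$ the
subgroup acting trivially on $\Muk(S,\Z)$. One has
$\pi(\Phi(\sigma))=\Phi^H(\pi(\sigma))$ for $\Phi\in\Aut^\dagger$.

\begin{theo}\label{cover}
\leavevmode
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1 and Section 13]{Br})} The map
$\pi\colon\Stab^\dagger\to\Per_0^+$ is a covering, and
$\Aut_0^\dagger$ acts freely and transitively on its fibres.
\item {\rm(\cite[Proposition 7.9]{Ha})} Every Hodge isometry of
$\Muk(S,\Z)$ preserving the orientation of the four positive directions
is induced by an element of $\Aut^\dagger$.
\end{enumerate}
\end{theo}

The {\em monodromy} of a loop in $\Per_0^+$ is the element of
$\Aut_0^\dagger$ taking the starting point of a lift to its end point.
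Up to conjugation it depends only on the free homotopy class of the
loop.

The universal cover $G$ of $\mathrm{GL}_2^+(\R)$ acts on
$\Stab^\dagger$ and commutes with $\Aut^\dagger$. It contains a
rotation $\rho_n$ such that
$\pi(\rho_n\sigma)=e^{2\pi i/n}\pi(\sigma)$, and such that $\rho_n^n$
acts as $[2]$ or $[-2]$; the sign plays no role for us.

Let $\mathcal{L}$ be the set of vectors $\Omega=\exp(\beta+i\omega)$,
with $\omega$ ample, such that $(\Omega,\delta)\notin\R_{\le0}$ for
every $(-2)$-class $\delta=(r,D,s)$ with $r>0$. Let $V$ be the set of
$\sigma\in\Stab^\dagger$ for which $\pi(\sigma)$ has the form
$\exp(\beta+i\omega)$ and all the sheaves $\so_x$, $x\in S$, are stable
of phase one. Let $U$ be the union of the $G$-orbits of the points of
$V$.

\begin{theo}[{\cite[Sections 10--13]{Br}; see also
\cite[Section 2]{BB}}]\label{chamber}
The map $\pi$ restricts to a homeomorphism $V\to\mathcal{L}$. The set
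$U$ is open, and its boundary is contained in a locally finite union of
walls of real codimension one. At a general point $\sigma$ of
$\partial U$ one of the following holds.
\begin{itemize}
\item[(A)] There is a spherical vector bundle $A$ such that $A$ or
$A[2]$ is a stable factor of every $\so_x$. Near $\sigma$, the other
side of the wall lies in $\ST{A}^{2}(U)$ or in $\ST{A}^{-2}(U)$.
\item[(C)] There is a smooth rational curve $C\subset S$ such that a
line bundle on $C$ is a stable factor of $\so_x$ for $x\in C$.
\end{itemize}
\end{theo}

\begin{thebibliography}{BBD}

\bibitem[BB]{BB} A. Bayer, T. Bridgeland, {\em Derived automorphism
groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017),
75--124.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em
Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bo]{Bo} A. Bondal, {\em Representations of associative
algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

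\bibitem[Br]{Br} T. Bridgeland, {\em Stability conditions on K3
surfaces}, Duke Math. J. 141 (2008), 241--291.

\bibitem[C]{C} A. Canonaco, {\em Exceptional sequences and derived
autoequivalences}, arXiv preprint (2008).

\bibitem[D]{D} I. Dolgachev, {\em Mirror symmetry for lattice polarized
K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.

\bibitem[FL]{FL} Y.-W. Fan, K.-W. Lai, {\em Nielsen realization problem
for derived automorphisms of generic K3 surfaces}, arXiv preprint
(2023).

\bibitem[Ha]{Ha} H. Hartmann, {\em Cusps of the K\"ahler moduli space
and stability conditions on K3 surfaces}, Math. Ann. 354 (2012), 1--42.

\bibitem[H1]{H} D. Huybrechts, {\em Fourier-Mukai transforms in
algebraic geometry}, Oxford University Press, 2006.

\bibitem[H2]{H2} D. Huybrechts, {\em On derived categories of K3
surfaces, symplectic automorphisms and the Conway group}, Adv. Stud.
Pure Math. 69 (2016), 387--405.

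\bibitem[Kap]{Kap} M. Kapranov, {\em On the derived categories of
coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988),
479--508.

\bibitem[Kaw]{Kaw} K. Kawatani, {\em A hyperbolic metric and stability
conditions on K3 surfaces with $\rho=1$}, arXiv preprint (2012).

\bibitem[Ko]{Ko} S. Kond\=o, {\em Automorphisms of algebraic K3
surfaces which act trivially on Picard groups}, J. Math. Soc. Japan 44
(1992), 75--98.

\bibitem[KP]{KP} A. Kuznetsov, A. Perry, {\em Serre functors and
dimensions of residual categories}, arXiv preprint (2021).

\bibitem[KS]{KS} A. Kuznetsov, M. Smirnov, {\em On residual categories
for Grassmannians}, Proc. Lond. Math. Soc. 120 (2020), 617--641.

\bibitem[LC]{LC} J. Le, X.-W. Chen, {\em Karoubianness of a
triangulated category}, J. Algebra 310 (2007), 452--457.

\bibitem[MO]{MO} N. Machida, K. Oguiso, {\em On K3 surfaces admitting
finite non-symplectic group actions}, J. Math. Sci. Univ. Tokyo 5
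(1998), 273--297.

\bibitem[MS]{MS} D. Margalit, S. Schleimer, {\em Dehn twists have
roots}, Geom. Topol. 13 (2009), 1495--1497.

\bibitem[MR]{MR} D. McCullough, K. Rajeevsarathy, {\em Roots of Dehn
twists}, Geom. Dedicata 151 (2011), 397--409.

\bibitem[Mo]{Mo} N. Monden, {\em On roots of Dehn twists}, Rocky
Mountain J. Math. 44 (2014), 987--1001.

\bibitem[ST]{ST} P. Seidel, R. Thomas, {\em Braid group actions on
derived categories of coherent sheaves}, Duke Math. J. 108 (2001),
37--108.

\end{thebibliography}

\end{document}
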